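\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\HS}{\mathrm{HS}}

\title{The Lieb--Thirring inequality by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that in every dimension the Lieb--Thirring
constant for the sum of the negative eigenvalues is at most $\pi/\sqrt6=1.282\ldots$
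times its semiclassical value. This contains the bound $1.456$ of Frank,
Hundertmark, Jex and Nam.
\end{abstract}

\maketitle

\section{Introduction}

The inequality of Lieb and Thirring \cite{LT75,LT76} controls the negative spectrum
of a Schr\"odinger operator in $L^2(\R^d)$ through its real-valued potential,
\begin{equation}\label{eq:LT}
\Tr[-\Delta+V]_-\le L_{1,d}\int_{\R^d}V_-^{1+\frac d2}.
\end{equation}
Here $t_-=\max\{-t,0\}$, and $L_{1,d}$ stands for the best constant. The natural
unit for it is the semiclassical constant $L_{1,d}^\cl$, where for $\alpha>0$ we
define $L_{\alpha,d}^\cl$ by
\begin{equation}\label{eq:cl}
\int_{\R^d}\big(|k|^2+t\big)_-^\alpha\,\frac{\mathrm dk}{(2\pi)^d}
=L_{\alpha,d}^\cl\,t_-^{\alpha+\frac d2},\qquad t\in\R .
\end{equation}
Weyl's law gives $L_{1,d}\ge L_{1,d}^\cl$, and Lieb and Thirring conjectured equality
for $d\ge3$.

Upper bounds on $L_{1,d}/L_{1,d}^\cl$ that are uniform in $d$ have a long history.
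Hundertmark, Laptev and Weidl \cite{HLW} obtained $2$. Dolbeault, Laptev and Loss
\cite{DLL}, building on Eden and Foias \cite{EF}, obtained $\pi/\sqrt3$. Frank,
Hundertmark, Jex and Nam \cite[Theorem 1]{FHJN} reached $1.456$ by refining a
momentum decomposition of Rumin \cite{Rumin} and evaluating the resulting functional
numerically on trial functions. Carvalho Corso and Ried \cite{CR} solved the
underlying variational problem, which gives $1.44655$. The best bound at present is
$2/\sqrt3$, due to Read and Schulz \cite{RS}; it is sharp for $d=1$. Their
one-dimensional result has since been extended to all exponents between $1/2$ and
$3/2$, for matrix potentials, in \cite{OAI}.

Our aim is a simple proof of the theorem of \cite{FHJN}. The argument happens to give
a smaller constant.

\begin{theorem}\label{thm:main}
In every dimension $d\ge1$,
\[
L_{1,d}/L_{1,d}^\cl\le\frac{\pi}{\sqrt6}=1.282\ldots<1.456 .
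\]
\end{theorem}

By the usual duality, this is the same as the bound $K_d/K_d^\cl\ge(6/\pi^2)^{1/d}$ for
the constant in the kinetic energy inequality for fermions.

All the uniform bounds above have two parts. The first is a one-dimensional inequality
for vector-valued functions. In \cite{FHJN} this is where the numerical optimization
enters. In \cite{RS} it requires differentiating a function of two matrix
eigenvalues, writing a trigonometric kernel as a sum of fourth powers, and estimating
an auxiliary integral operator. The second part is the sharp inequality of Laptev and
Weidl \cite{LW} for the exponent $3/2$. It is quoted in those papers, and is proved by
matrix scattering theory in \cite{LW} and by commutation in \cite{BL00}.

We prove both parts, using only integration by parts and traces of finite matrices.
The one result that we quote is the min-max principle. There are four steps.

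\begin{itemize}
\item We \emph{complete a square} in the kinetic energy, with a primitive of the Gram
matrix $Q$ of the functions as the multiplier. This bounds $\int\tr Q^2$.

\item An \emph{induction on the dimension} turns this bound into the Laptev--Weidl
inequality.

\item We use the same square with a primitive of $Q^2$. Its error term is controlled
by a \emph{second square}, in two variables. This bounds $\int\tr Q^3$.

\item One more step of the induction gives Theorem \ref{thm:main}.
\end{itemize}

Each step has its own section. A reader who grants the Laptev--Weidl inequality needs
only the identity \eqref{eq:square}, the slicing formulas
\eqref{eq:split}--\eqref{eq:slice}, and the last two sections.

Several of the ideas are borrowed. The primitive of the density was used for a single
function by Benguria and Loss \cite{BL04}. Its matrix version, combined with a
completed square, is the basis of \cite{RS}. Matrix paths joining a diagonal matrix
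to its negative appear in \cite{OAI} and suggested the first step. Indeed,
Proposition \ref{prop:quadratic} gives an endpoint version of the action inequality
there, one in which the path is explicit. Treating one variable at a time is the
method of \cite{Laptev,LW,HLW}, and integrating over shifts of the potential goes
back to Aizenman and Lieb \cite{AL}. What appears to be new is Lemma
\ref{lem:poincare} and the direct proof of Proposition \ref{prop:quadratic}. We do not
recover the constant of \cite{RS}, and we do not treat the fractional operators that
are also studied in \cite{FHJN}.

\section{Completing the square}\label{sec:square}

We write points of $\R^d$ as $(x,z)\in\R\times\R^{d-1}$. For $d=1$ the variable $z$ is
absent, and $L^2(\R^0)=C_c^\infty(\R^0)=\C$. Given complex-valued functions
$u_1,\dots,u_N\in C_c^\infty(\R^d)$, define
\[
U(x):\C^N\to L^2(\R^{d-1}),\qquad U(x)c=\sum_{j=1}^Nc_j\,u_j(x,\cdot),
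\]
and put
\[
Q(x)=U(x)^*U(x),\qquad
T=\sum_{j=1}^N\int_{\R^d}|\partial_xu_j|^2=\int_\R\|U'(x)\|_\HS^2\dd x .
\]
Thus $Q(x)\ge0$ is the $N\times N$ Gram matrix of the slices $u_j(x,\cdot)$. It is smooth
and compactly supported in $x$, and $\int Q$ is the Gram matrix of the $u_j$ in
$L^2(\R^d)$. Integrals without a stated domain are over $\R$, and $\tr$ is the trace on
$\C^N$.

\begin{proposition}\label{prop:quadratic}
For arbitrary $u_1,\dots,u_N\in C_c^\infty(\R^d)$,
\[
T\ge\int\tr Q^2-\frac1{12}\tr\Big[\Big(\int Q\Big)^3\Big].
\]
\end{proposition}

\begin{proof}
Let $F$ be any smooth function on $\R$ with values in the Hermitian $N\times N$
matrices. Since $Q'=(U')^*U+U^*U'$, we have
\[
\|U'+UF\|_\HS^2=\|U'\|_\HS^2+\tr(FQ')+\tr(F^2Q).
\]
Integrating by parts gives
\begin{equation}\label{eq:square}
T-\int\tr(F'Q)+\int\tr(F^2Q)=\int\|U'+UF\|_\HS^2\ge0 .
\end{equation}
We take for $F$ the function
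\begin{equation}\label{eq:A}
A(x)=\int\sigma(x,y)\,Q(y)\dd y,\qquad\text{where}\quad
\sigma(x,y)=\tfrac12\sgn(x-y).
\end{equation}
It satisfies $A'=Q$ and $A(\pm\infty)=\pm\frac12\int Q$. Hence $\tr(A'Q)=\tr Q^2$ and
\[
\int\tr(A^2Q)=\frac13\int\big(\tr A^3\big)'
=\frac1{12}\tr\Big[\Big(\int Q\Big)^3\Big].\qedhere
\]
\end{proof}

\section{Induction on the dimension. I}\label{sec:ind1}

For real $V\in L^1_{\rm loc}(\R^d)$ and $u\in C_c^\infty(\R^d)$ let
\[
h_V[u]=\int_{\R^d}\big(|\nabla u|^2+V|u|^2\big).
\]
We allow $d=0$, in which case $V$ is a number, $h_V[u]=V|u|^2$ and
$L_{\alpha,0}^\cl=1$. The goal of this section is the Laptev--Weidl inequality in the
following variational form.

\begin{proposition}\label{prop:LW}
Let $d\ge0$, let $V\in L^1_{\rm loc}(\R^d)$ be real, and let
$\psi_1,\dots,\psi_N\in C_c^\infty(\R^d)$ be orthonormal in $L^2(\R^d)$. Then
\[
\sum_{j=1}^N\big(h_V[\psi_j]\big)_-^{3/2}
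\le L_{3/2,d}^\cl\int_{\R^d}V_-^{\frac{d+3}2}.
\]
\end{proposition}

We first describe how to remove one variable. Let $d\ge1$, and let $u_j$, $U$, $Q$, $T$ be as in
Section \ref{sec:square}. The potential $V_x=V(x,\cdot)$ is locally integrable for almost
every $x$, and by Fubini's theorem
\begin{equation}\label{eq:split}
\sum_{j=1}^Nh_V[u_j]=T+\int W(x)\dd x,\qquad
W(x)=\sum_{j=1}^Nh_{V_x}[u_j(x,\cdot)] .
\end{equation}
Fix such an $x$, and let $(c_m)$ be an orthonormal eigenbasis of $Q(x)$ with
eigenvalues $r_m\ge0$. The functions $U(x)c_m\in C_c^\infty(\R^{d-1})$ are orthogonal and
have squared norms $r_m$. We discard those with $r_m=0$, which vanish, and normalize
the others to an orthonormal family $\phi_m=r_m^{-1/2}U(x)c_m$. The number $W(x)$ is
the trace of the Hermitian form $c\mapsto h_{V_x}[U(x)c]$ on $\C^N$. Computing this
trace in the basis $(c_m)$, we find
\begin{equation}\label{eq:slice}
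W(x)=\sum_mr_me_m,\qquad\text{where}\quad e_m=h_{V_x}[\phi_m].
\end{equation}
This formula is only used at a fixed $x$, so no measurable choice of the $\phi_m$ is
needed.

\begin{proof}[Proof of Proposition \ref{prop:LW}]
For $d=0$ we have $N\le1$ and the claim is trivial. Let $d\ge1$ and assume the claim in
dimension $d-1$. Put $\kappa_j=(h_V[\psi_j])_-^{1/2}$ and
$u_j=\sqrt{2\kappa_j}\,\psi_j$. Then $\int Q$ is diagonal with entries $2\kappa_j$, and
$\sum_jh_V[u_j]=-2\sum_j\kappa_j^3$. By \eqref{eq:split} and Proposition
\ref{prop:quadratic},
\[
-2\sum_j\kappa_j^3\ge\int\big(\tr Q^2+W\big)-\frac23\sum_j\kappa_j^3,
\]
that is,
\begin{equation}\label{eq:kappa}
\sum_j\kappa_j^3\le-\frac34\int\big(\tr Q^2+W\big).
\end{equation}
We now use \eqref{eq:slice}, the bound $r^2+re\ge-\frac14e_-^2$ for $r\ge0$, and
\eqref{eq:cl} with $L_{3/2,1}^\cl=\frac3{16}$. For almost every $x$ they give
\[
-\frac34\big(\tr Q(x)^2+W(x)\big)\le\frac3{16}\sum_m(e_m)_-^2
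=\int\sum_m\big(e_m+k^2\big)_-^{3/2}\,\frac{\mathrm dk}{2\pi}.
\]
Since $e_m+k^2=h_{V_x+k^2}[\phi_m]$, the induction hypothesis bounds the right side by
\[
L_{3/2,d-1}^\cl\int\int_{\R^{d-1}}\big(V(x,z)+k^2\big)_-^{\frac{d+2}2}\dd z\,
\frac{\mathrm dk}{2\pi}
=L_{3/2,d}^\cl\int_{\R^{d-1}}V(x,z)_-^{\frac{d+3}2}\dd z .
\]
The equality follows from \eqref{eq:cl} and Fubini's theorem. Inserting this into
\eqref{eq:kappa} completes the induction.
\end{proof}

\section{A second square}\label{sec:second}

We return to \eqref{eq:square}, this time with a multiplier whose derivative is
proportional to $Q^2$.

\begin{proposition}\label{prop:cubic}
If $u_1,\dots,u_N\in C_c^\infty(\R^d)$ are orthonormal in $L^2(\R^d)$, then
\[
T\ge2\int\tr Q^3 .
\]
\end{proposition}

\begin{proof}
Orthonormality means that $\int Q=\1$. Let $P$ be the function provided by Lemma
\ref{lem:poincare} below. Then \eqref{eq:square} with $F=4P$ gives
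\[
T\ge4\int\tr Q^3-16\int\tr(P^2Q)\ge2\int\tr Q^3.\qedhere
\]
\end{proof}

It remains to prove the following inequality of Poincar\'e type.

\begin{lemma}\label{lem:poincare}
Let $Q$ be a smooth, compactly supported function on $\R$ with values in the
non-negative $N\times N$ matrices, and assume $\int Q=\1$. Then $Q^2$ has a Hermitian
primitive $P$ with
\[
\int\tr(P^2Q)\le\frac18\int\tr Q^3 .
\]
\end{lemma}

\begin{proof}
We write arguments as subscripts. Let $A$ and $\sigma$ be as in \eqref{eq:A}, and put
\[
B_x=\int\sigma(x,y)\,Q_y^2\dd y,\qquad M=\int Q^2,\qquad G=\int BQ,
\]
\[
I=\int\tr Q^3,\qquad J=\int\tr(B^2Q).
\]
Then $B'=Q^2$, $B_{\pm\infty}=\pm\frac12M$ and $A_{\pm\infty}=\pm\frac12\1$. For bounded
functions $X,Y$ of $(x,y)\in\R^2$ with values in the Hermitian matrices, set
\[
(X,Y)=\Re\iint\tr\big(XQ_xYQ_y\big)\dd x\dd y .
\]
This form is symmetric. It is also non-negative, because
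$\tr(XQ_xXQ_y)=\|Q_x^{1/2}XQ_y^{1/2}\|_\HS^2$. We expand $(D+S,D+S)$ for
\[
D=\sigma(x,y)\,(Q_x-Q_y),\qquad S=B_x+B_y .
\]
Cyclicity of the trace and $\int Q=\1$ give
\begin{align*}
(D,D)&=\frac14\iint\tr\big(Q_x^3Q_y-2Q_x^2Q_y^2+Q_xQ_y^3\big)\dd x\dd y
=\frac12I-\frac12\tr M^2,\\
(S,S)&=2J+2\Re\iint\tr\big(B_xQ_xB_yQ_y\big)\dd x\dd y=2J+2\Re\tr G^2 .
\end{align*}
The integrand of the mixed term is
$\sigma(x,y)\Re\big[\tr(Q_x^2SQ_y)-\tr(Q_xSQ_y^2)\big]$. Its two parts contribute
equally, as one sees by exchanging $x$ and $y$ and taking the complex conjugate. Thus
\[
(D,S)=2\Re\iint\sigma(x,y)\tr\big(Q_x^2(B_x+B_y)Q_y\big)\dd x\dd y
=2\Re\int\tr(B'BA)-2J,
\]
where we integrated first over $y$ in the term with $B_x$, and first over $x$ in the
term with $B_y$. Integrating the identity
$(\tr(B^2A))'=2\Re\tr(B'BA)+\tr(B^2Q)$ shows that
$2\Re\int\tr(B'BA)=\frac14\tr M^2-J$. Therefore
\[
(D,S)=\frac14\tr M^2-3J .
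\]
When we add up, the terms with $M$ cancel:
\begin{equation}\label{eq:second}
0\le(D+S,D+S)=\frac12I-4J+2\Re\tr G^2 .
\end{equation}

Finally, write $G=C+iC_1$ with $C$ and $C_1$ Hermitian. Then
$\Re\tr G^2=\tr C^2-\tr C_1^2\le\tr C^2$, so \eqref{eq:second} gives
$J\le\frac18I+\frac12\tr C^2$. We take $P=B-C$. Since $\int(BQ+QB)=2C$ and $\int Q=\1$,
\[
\int\tr(P^2Q)=J-2\tr C^2+\tr C^2\le\frac18I.\qedhere
\]
\end{proof}

\begin{remark}
The constant $\frac18$ is easy to understand for $N=1$. In the variable
$s=\int_{-\infty}^xQ$, the function $B$ is the image of $Q$ under the operator with
kernel $\sigma$ on $L^2(0,1)$. The squared Hilbert--Schmidt norm of this operator is
$\frac14$, and using this value leads to the constant $\pi/\sqrt3$ of \cite{EF,DLL}. But
the kernel is real and antisymmetric, so the singular values come in pairs, and the
squared operator norm is at most $\frac18$. The square \eqref{eq:second} retains this
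factor of two for matrices. The cancellation in it was suggested by the classical fact
that products of triangular Hilbert--Schmidt kernels have trace zero; see \cite{GK}.
\end{remark}

\section{Induction on the dimension. II}\label{sec:ind2}

We now repeat the argument of Section \ref{sec:ind1}, with Proposition \ref{prop:cubic}
in place of Proposition \ref{prop:quadratic}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $V$ by $-V_-$ can only increase the left side of \eqref{eq:LT}, so we may
assume that $V\in L^{1+d/2}(\R^d)$. Then $h_V$ extends to a closed, lower semibounded
form on $H^1(\R^d)$, for which $C_c^\infty(\R^d)$ is a core. By the min-max principle
(see \cite[Chapter 12]{LL}),
\begin{equation}\label{eq:minmax}
\Tr[-\Delta+V]_-=\sup\Big\{-\sum_jh_V[u_j]\Big\},
\end{equation}
where the supremum is over all finite orthonormal families in $C_c^\infty(\R^d)$. For
such a family, \eqref{eq:split} and Proposition \ref{prop:cubic} give
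\begin{equation}\label{eq:last}
-\sum_jh_V[u_j]\le-\int\big(2\tr Q^3+W\big).
\end{equation}
We use \eqref{eq:slice}, the bound $2r^3+re\ge-\frac2{3\sqrt6}e_-^{3/2}$ for $r\ge0$, and
Proposition \ref{prop:LW} in dimension $d-1$. For almost every $x$ they give
\[
-\big(2\tr Q(x)^3+W(x)\big)\le\frac2{3\sqrt6}\sum_m(e_m)_-^{3/2}
\le\frac2{3\sqrt6}\,L_{3/2,d-1}^\cl\int_{\R^{d-1}}V(x,z)_-^{1+\frac d2}\dd z .
\]
By \eqref{eq:cl} and Fubini's theorem,
$L_{1,d}^\cl=L_{1,1}^\cl L_{3/2,d-1}^\cl=\frac2{3\pi}L_{3/2,d-1}^\cl$. Hence
\eqref{eq:minmax} and \eqref{eq:last} yield
\[
\Tr[-\Delta+V]_-\le\frac\pi{\sqrt6}\,L_{1,d}^\cl\int_{\R^d}V_-^{1+\frac d2}.\qedhere
\]
\end{proof}

\end{document}
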